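\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathrm{H}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\gain}{\mathrm{gain}}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\tOm}{\widetilde{\Omega}}
\newcommand{\tTh}{\widetilde{\Theta}}

\title{Sparse Graphs Are Incompressible for Fault-Tolerant Connectivity:\\ An $n\cdot f^{1/3}$ Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A fault-tolerant connectivity oracle stores an $n$-vertex graph so that, given any $f$ of its edges, it can tell whether deleting them disconnects the graph. Khanna, Konrad, and Putterman showed that $\tO(n\sqrt f)$ bits suffice deterministically, and asked for the optimal space. The best bounds so far, due to Parter and Tzalik, are $\tO(nf^{2/5})$ and $\tOm(nf^{1/4})$.

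We raise the lower bound to $\tOm(nf^{1/3})$ for all $f\le n^{3/2}$. The same proof settles two versions of the question up to polylogarithmic factors: (a) graphs of maximum degree $D=O(\sqrt{n/\log n})$ need $\Omega(nD)$ bits, so no deterministic oracle essentially beats their adjacency lists; and (b) for every small error probability $\delta\ge 2^{-n}$, the optimal space for arbitrarily many failures is $\tTh(n\sqrt{\log(1/\delta)})$ bits. The upper bound in (b) is a new linear sketch, so (b) also determines the space complexity of connectivity in dynamic streams at these confidence levels.

The lower bound applies to arbitrary encodings. We show that a short encoding of a sparse random graph leaves many independent four-state gadgets undetermined. A rank argument from the theory of Sperner capacity then turns these gadgets into a query that the oracle must answer wrongly.
\end{abstract}

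\tableofcontents

\section{Introduction}

\subsection{Background}

How much of a graph must be remembered in order to decide whether it stays connected after some of its edges fail? The classical answer is a sparse certificate, a subgraph with $O(nf)$ edges that tolerates $f$ failures \cite{NI92}. No subgraph can do better in general. Khanna, Konrad, and Putterman \cite{KKP26} discovered that a data structure which is not a subgraph can, provided the failed edges are promised to belong to the graph. We use their model.

\begin{definition}\label{def:oracle}
An \textbf{$f$-fault-tolerant connectivity oracle} with space $s$ and error $\delta$ maps a simple graph $G=(V,E)$ and a random string $R$ to a string of $s$ bits. Given only this string, $R$, and a set $F\subseteq E$ with $|F|\le f$, it reports whether $G-F$ is connected. For each fixed $G$ and $F$, the report is wrong with probability at most $\delta$. The oracle is \emph{deterministic} if it does not use $R$ and $\delta=0$.
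\end{definition}

The oracle of \cite{KKP26} is deterministic, uses $\tO(n\sqrt f)$ bits, and even approximates distances. The first open question of that paper asks for the optimal space for connectivity. With inverse-polynomial error, $\tO(n)$ bits suffice for any number of failures \cite{AGM12,DP20}, so the question is really about the price of reliability.

Parter and Tzalik \cite{PT26} recently made progress from both sides. They gave a deterministic oracle with $\tO(n\cdot\min\{f^{2/5},n^{3/4}\})$ bits. They also proved a lower bound of $\tOm(nf^{1/4})$, which becomes $\tOm(n^{3/2})$ for unrestricted failures. These bounds allow a graph with $n^{3/2}$ edges to be compressed by a polynomial factor, and they leave the dependence on $\delta$ undetermined. This brings us to the question studied here:

\begin{center}
\emph{For which graphs, and at which levels of reliability, can an oracle store less than the edges?}
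\end{center}

\subsection{Our Contributions}

\paragraph{Deterministic Oracles}
Our main result improves the exponent of $f$ in the lower bound from $1/4$ to $1/3$. Throughout this subsection, $n$, $f$, $D$, and $1/\delta$ are assumed to exceed a suitable absolute constant.

\begin{theorem}[Deterministic oracles need $\tOm(nf^{1/3})$ space]\label{thm:f}
Every deterministic $f$-fault-tolerant connectivity oracle for $n$-vertex graphs uses
\[
\Omega\Big(n\cdot\min\big\{(f/\log f)^{1/3},\ (n/\log n)^{1/2}\big\}\Big)
\]
bits in the worst case.
\end{theorem}

At $f=n$, for instance, the lower bound rises from $\tOm(n^{5/4})$ to $\tOm(n^{4/3})$, against an upper bound of $\tO(n^{7/5})$. The theorem also applies to deterministic distance oracles of any finite stretch, and to deterministic streaming algorithms on simple graphs with $f$ deletions, since each of these yields a connectivity oracle. It does not close the gap to $f^{2/5}$, and for $f=\Theta(n^2)$ it only recovers the exponent $3/2$ of \cite{PT26}. The next two results are tight.

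\paragraph{Sparse Graphs}
Up to degree about $\sqrt n$, no polynomial compression is possible.

\begin{theorem}[Sparse graphs are incompressible]\label{thm:sparse}
There is a constant $c>0$ such that, for $D\le c\sqrt{n/\log n}$, every deterministic oracle that handles all failure sets in $n$-vertex graphs of maximum degree $D$ uses $\Omega(nD)$ bits.
\end{theorem}

Adjacency lists take $O(nD\log n)$ bits. The theorem is also tight for the model of Bodwin, Haeupler, and Parter \cite{BHP24}, where the graph is arbitrary but at most $D$ edges fail at each vertex. They give certificates with $\tO(nD)$ edges. In this range of $D$, general data structures therefore have no polynomial advantage over subgraphs.

\paragraph{The Price of Confidence}
Independent repetition of the sketch of \cite{AGM12} achieves error $\delta$ with $\tO(n\log(1/\delta))$ bits. For reporting a spanning forest in a stream, a linear dependence on $\log(1/\delta)$ is necessary \cite{NY19}. For connectivity, the right dependence is a square root.

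\begin{theorem}[Optimal space for error $\delta$]\label{thm:delta}
For $\delta\ge 2^{-n}$, the optimal space of a connectivity oracle with error $\delta$ and no bound on the number of failures is $\tTh\big(n\sqrt{\log(1/\delta)}\big)$ bits. The same holds for deciding connectivity in one pass over a stream of edge insertions and deletions on a simple graph.
\end{theorem}

The upper bound is a statement about space only; our decoder is not efficient for very small $\delta$.

\paragraph{Comparison with Prior Works}
We share with \cite{PT26} the goal of finding two graphs with the same encoding, one of which has strictly more edges across some cut. Our lower bound does not use theirs. It produces a pair in which the extra edges form a small matching, and this is what gives Theorem~\ref{thm:delta}. Our upper bound does use their cut amplification lemma, which we reprove in the form we need.

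Several of our tools have earlier sources. The rank argument adapts the bounds on Sperner capacity in \cite{CFGLS93,Blo93,Alo98}. Conditionally independent copies are familiar from \cite{ZY98}. Removing correlations by sacrificing a few random variables is akin to the pinning arguments of \cite{Mon08,RT12}. In distributed sketching, Nelson and Yu \cite{NY19} exploit that a small set of vertices carries little information, and Robinson and Tan \cite{RT26} prove polynomial deterministic lower bounds. In that model each message depends on one neighborhood, whereas our encoder sees the entire graph.

\subsection{Technical Overview}

Suppose that an oracle stores $d$ bits per vertex. We want two graphs $G,G'$ with the same encoding, and a cut across which $G'$ has all the edges of $G$ and at least one more. Deleting the cut edges of $G$ then fools the oracle. The two graphs may differ arbitrarily inside each side of the cut.

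A sketch in \cite{PT26} shows that $\tOm(d^2)$ extra edges can be necessary. We will find them as a matching in a random graph with degree $\Delta=O(d)$ and $N\approx\Delta^2$ vertices. Such a graph has about $\Delta^3$ edges, which explains the exponent $1/3$.

\subsubsection{Switches}

Pigeonholing gives two graphs with the same encoding, but their difference across a cut will usually have both signs. This cannot be avoided for a cut fixed in advance, because the oracle could store its size. We therefore choose part of the cut after finding the collision.

A \emph{switch} is a gadget on two vertices $v,v'$, with four states arranged in a directed cycle. For each step of the cycle, $v$ and $v'$ can be placed on the two sides so that no cut edge is lost. Two of the four steps add the cut edge $vv'$. We show that if more than $3^m$ of the $4^m$ joint states of $m$ switches share an encoding, then two of them fool the oracle.

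\subsubsection{Building Many Switches at Once}

We create switches one at a time, by resampling the edges at $v$ and $v'$ conditioned on the encoding. Each switch adds a label to what is known, and labels can reveal information about vertices that have not been used yet. This leak could compound.

To stop it, a coin decides whether a chosen pair becomes a switch or a \emph{helper}. A helper is assigned a side, and its edges into that side are forgotten. This costs nothing, since edges inside a side do not matter. For every set of edges, the information leaked by a switch is at most a constant times the information erased by a helper in the same place. If switches are rare, the total leak is small.

\subsubsection{Separating the Two Endpoints}

A switch also needs the neighborhoods of $v$ and $v'$ to be nearly independent. For the sketch of \cite{PT26} they are not. We therefore forget all edges at about $\Delta$ random \emph{seed} vertices, which makes typical pairs of neighborhoods nearly independent. At the end we must reveal the seeds' edges again. That costs $\Delta^2$ bits, which the $N/\log N$ switches can afford.

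There is one catch. In a sparse graph a typical pair is not adjacent, but we need independence when the edge $vv'$ is present as well. We transfer it from one case to the other by showing that the edge can be flipped while changing only edges into one side.

\subsection{Open Questions}

\begin{enumerate}
\item \textbf{The exact exponent.} Is the deterministic space $nf^{1/3}$, $nf^{2/5}$, or in between? The upper bound of \cite{PT26} compresses graphs of degree above $n^{2/3}$. Are graphs of degree between $n^{1/2}$ and $n^{2/3}$ incompressible?
\item \textbf{Efficient decoding.} Can the space in Theorem~\ref{thm:delta} be achieved in polynomial time?
\end{enumerate}

\section{Preliminaries}

\subsection{Notation}

For $S\subseteq V$, let $\partial_G(S)$ be the set of edges of $G$ with exactly one endpoint in $S$. Logarithms and entropies are in base $2$. We write $\|P-Q\|$ for total variation distance, and $X_T$ for the coordinates of a vector $X$ in a set $T$. The notation $\tO,\tOm,\tTh$ hides factors polylogarithmic in $n$.

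\begin{definition}
Two graphs on the same vertex set \textbf{clash} if they can be named $G,G'$ so that, for some $S$, we have $\partial_G(S)\subseteq\partial_{G'}(S)$ and $\partial_{G'}(S)\setminus\partial_G(S)$ is a nonempty matching. Let $\Pi$ be a finite-valued random variable generated from a graph by a possibly randomized rule. It is \textbf{separating} if no two clashing graphs can produce the same value.
\end{definition}

\subsection{Information Theory Basics}

Besides the chain rule and Pinsker's inequality, we use two standard facts.

\begin{fact}\label{fact:var}
For every kernel $Q$, we have $I(U;V\mid W)\le \E\, D\big(P_{V\mid U,W}\,\|\,Q_{V\mid W}\big)$.
\end{fact}

\begin{fact}\label{fact:cond}
For distributions $P,Q$ on pairs $(u,w)$, we have $\E_{u\sim P}\|P(\cdot\mid u)-Q(\cdot\mid u)\|\le 2\|P-Q\|$.
\end{fact}

Conditional distributions on events of probability zero are defined arbitrarily.

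\section{Switches}\label{sec:switch}

Fix two vertices $v,v'$ and two disjoint sets $W_0,W_1$ of other vertices. The set $W_a$ will always lie on side $a$ of the cut. A \emph{configuration} is a triple $(\xi,x,y)$. The bit $\xi$ records the edge $vv'$. The vector $x=(x_0,x_1)$ records the edges from $v$ to $W_0$ and to $W_1$, and $y=(y_0,y_1)$ does the same for $v'$.

\begin{definition}
A \textbf{switch} is a tuple $(x,x^0,x^1,y,y^0,y^1)$ in which, for $a\in\{0,1\}$, the vector $x^a$ differs from $x$ only on edges to $W_a$, and $y^a$ differs from $y$ only on edges to $W_a$. Its four \textbf{states} are the configurations
\[
\mathbf 0=(0,x,y^1),\qquad \mathbf 1=(1,x^0,y),\qquad \mathbf 2=(0,x,y^0),\qquad \mathbf 3=(1,x^1,y).
\]
\end{definition}

The following table lists the \emph{moves} of a switch, with a placement of $v$ and $v'$ for each.
\begin{center}
\begin{tabular}{c|c|c|l}
move & side of $v$ & side of $v'$ & effect on the cut\\ \hline
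$\mathbf 0\to\mathbf 1$ & 0 & 1 & gains exactly $vv'$ (\emph{strict})\\
$\mathbf 1\leftrightarrow\mathbf 2$ & 0 & 0 & none\\
$\mathbf 2\to\mathbf 3$ & 1 & 0 & gains exactly $vv'$ (\emph{strict})\\
$\mathbf 3\leftrightarrow\mathbf 0$ & 1 & 1 & none
\end{tabular}
\end{center}
In each row, apart from $vv'$, each vertex changes only edges into its own side.

\subsection{A Rank Bound}

\begin{lemma}\label{lem:rank}
Let $\mathcal B\subseteq\{\mathbf 0,\mathbf 1,\mathbf 2,\mathbf 3\}^m$ with $|\mathcal B|>3^m$. Then there are $b,b'\in\mathcal B$ such that in every coordinate either $b_i=b_i'$ or $b_i\to b_i'$ is a move, and at least one of these moves is strict.
\end{lemma}

\begin{proof}
Index rows and columns by the states, and let
\[
A=\begin{pmatrix}2&0&0&1\\0&2&1&0\\0&1&2&0\\1&0&0&2\end{pmatrix},\qquad
B=\begin{pmatrix}2&3&0&1\\0&2&1&0\\0&1&2&3\\1&0&0&2\end{pmatrix}.
\]
The off-diagonal entries of $B$ are supported on moves, and $B$ differs from $A$ only at the strict moves. The matrix $A$ is positive definite. The matrix $B$ annihilates $(2,-1,2,-1)^{\top}$, so it has rank at most $3$.

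If no pair as in the lemma exists, then $A^{\otimes m}$ and $B^{\otimes m}$ have the same principal submatrix on $\mathcal B$. This submatrix is positive definite, so $|\mathcal B|\le\operatorname{rank}(B^{\otimes m})\le 3^m$.
\end{proof}

\subsection{Sampling a Switch}

Let $P$ be a distribution on configurations. An \emph{$a$-step} keeps $(x_{1-a},y_{1-a})$ and redraws $(\xi,x_a,y_a)$ from its conditional distribution under $P$. These steps are reversible with respect to $P$. The following procedure hides a configuration $z\sim P$ in a switch.

\paragraph{Procedure $\mathrm{Hide}(P,z)$.}
\begin{enumerate}
\item Choose a \emph{type} $a\in\{0,1\}$ and a \emph{position} $j\in\{2,3\}$ uniformly at random.
\item Set $z(j)=z$. Working outward, generate a path $z(1),z(2),z(3),z(4)$ whose three links are an $a$-step, a $(1-a)$-step, and an $a$-step. Write $z(i)=(\xi(i),x(i),y(i))$.
\item The procedure \emph{succeeds} if the four edge bits are $1,0,1,0$. It then outputs as its \emph{label} $\ell$ the switch
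\[
x=x(2),\quad x^a=x(1),\quad x^{1-a}=x(3),\qquad y=y(3),\quad y^a=y(4),\quad y^{1-a}=y(2).
\]
For type $0$, the configurations $z(2),z(3)$ are the states $\mathbf 0,\mathbf 3$. For type $1$, they are the states $\mathbf 2,\mathbf 1$. The \emph{index} $b$ is the state corresponding to $z(j)$.
\item If the procedure fails, it outputs $\ell=(\bot,z)$ and $b=\mathbf 0$.
\end{enumerate}
In both cases $(\ell,b)$ determines $z$. In view of Lemma~\ref{lem:rank}, the quantity to maximize is
\[
\gain(P)=\Ent(b\mid\ell)-\log 3\cdot\Pr[\text{success}].
\]
We bound it in terms of
\[
\err(P)=\sum_{a=0}^{1}\big(1-\Ent(\xi\mid x_a,y_a)\big)+I(x_0;y\mid x_1,\xi)+I(y_0;x\mid y_1,\xi)+\Pr[\xi=0]\cdot I(x;y\mid \xi=0).
\]
The last term involves only the case in which the edge is absent.

\begin{lemma}\label{lem:gain}
There is an absolute constant $C_0\ge 1$ such that $\gain(P)\ge \frac1{40}-C_0\sqrt{\err(P)}$ for every $P$.
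\end{lemma}

Call a distribution \emph{ideal} if $\xi$ is uniform and, given $\xi$, the vectors $x\sim\mu_\xi$ and $y\sim\nu_\xi$ are independent, where $\mu_0,\mu_1$ have the same marginal on each of $x_0,x_1$, and $\nu_0,\nu_1$ have the same marginal on each of $y_0,y_1$.

\begin{claim}\label{clm:ideal}
Every $P$ is within distance $O(\sqrt{\err(P)})$ of an ideal distribution.
\end{claim}

\begin{proof}
Write $\approx$ for distance $O(\sqrt{\err(P)})$, and let $U$ be a uniform bit. We may assume that $\err(P)$ is small. By Pinsker's inequality,
\begin{equation}\label{eq:flex}
P_{\xi x_ay_a}\approx U\otimes P_{x_ay_a}\qquad\text{for }a=0,1.
\end{equation}
In particular $\Pr[\xi=0]\ge 1/3$ and $P_{x_1y_1}\approx P_{x_1y_1\mid\xi=0}$. The last term of $\err(P)$ now gives
\[
P_{\xi x_1y_1}\approx U\otimes P_{x_1\mid\xi=0}\otimes P_{y_1\mid \xi=0}.
\]
Next, the chain rule gives
\[
D\big(P\,\|\,P_{\xi x_1y_1}P_{x_0\mid \xi x_1}P_{y_0\mid\xi y_1}\big)=I(y_0;x_1\mid y_1,\xi)+I(x_0;y\mid x_1,\xi)\le\err(P).
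\]
Put $\mu_\xi=P_{x_1\mid\xi=0}\,P_{x_0\mid\xi x_1}$ and define $\nu_\xi$ in the same way. The last two displays show that $P$ is close to the distribution with $\xi$ uniform and $(x,y)\sim\mu_\xi\otimes\nu_\xi$.

The $x_1$-marginals of $\mu_0$ and $\mu_1$ are equal, and by \eqref{eq:flex} their $x_0$-marginals are close. Make the latter equal by passing the $x_0$ coordinate of $\mu_1$ through an optimal coupling. This leaves $x_1$ untouched and moves $\mu_1$ by $O(\sqrt{\err(P)})$. Do the same for $\nu_1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gain}]
Let $Q_a(\ell)$ be the probability of succeeding with label $\ell$, given type $a$, and let $|Q_a|=\sum_\ell Q_a(\ell)$. By reversibility, the distribution of the path does not depend on the position. So the position is uniform given the label and the type. On success, $b$ encodes the type and the position. Since the binary entropy of $q$ is at least $2\min\{q,1-q\}$,
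\begin{equation}\label{eq:gain}
\gain(P)\ \ge\ \sum_\ell\min\{Q_0(\ell),Q_1(\ell)\}-(\log 3-1)\cdot\frac{|Q_0|+|Q_1|}{2}.
\end{equation}

Suppose first that $P$ is ideal. An $a$-step then draws a fresh uniform $\xi$, and independently redraws $x_a$ from $\mu_\xi(\cdot\mid x_{1-a})$ and $y_a$ from $\nu_\xi(\cdot\mid y_{1-a})$. The success probability is therefore $1/16$. Given success, the switch has the following distribution: $x\sim\mu_0$ and $y\sim\nu_1$ are independent, and given these, $x^c\sim\mu_1(\cdot\mid x_{1-c})$ and $y^c\sim\nu_0(\cdot\mid y_{1-c})$ are independent, for $c=0,1$. This description does not involve the type. Hence $Q_0=Q_1$, and the right side of \eqref{eq:gain} equals $(2-\log3)/16>1/40$.

For general $P$, take the ideal $\widetilde P$ from Claim~\ref{clm:ideal}. Every configuration on the path has distribution $P$. Applying Fact~\ref{fact:cond} to each of the three steps, the path distributions for $P$ and $\widetilde P$ are within distance $7\|P-\widetilde P\|$. So the right side of \eqref{eq:gain} changes by $O(\sqrt{\err(P)})$.
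\end{proof}

\section{Finding a Clash in a Sparse Random Graph}\label{sec:core}

This section proves the statement behind all of our lower bounds.

\begin{theorem}\label{thm:core}
There are constants $c_1,C_1>0$ such that the following holds. Let $\Delta\ge1$ and $N\ge2$ satisfy $N\ge C_1\Delta^2\ln N$. Let $G$ be a random graph on $N$ vertices with edge probability $\Delta/(2N)$, and let $\Pi$ be separating. Then $I(G;\Pi)\ge c_1N\Delta$.
\end{theorem}

Write $\sigma=I(G;\Pi)$ and $p=\Delta/N\le 1/2$. We generate $G$ in two stages. First, each pair of vertices becomes a \emph{slot} with probability $p$; let $\Gamma$ be the set of slots. Then we draw a uniform $X\in\{0,1\}^\Gamma$, and the edges of $G$ are the slots $e$ with $X_e=1$. The variable $\Pi$ is generated from $G$ alone.

\subsection{Constructing the Switches}

Let $\gamma\in[1/N,1/8]$ be a parameter. We run a process during the time interval $[0,1]$. It maintains a set of \emph{fresh} vertices, two sets $W_0,W_1$ of \emph{anchors}, a set $L\subseteq\Gamma$ of \emph{live} slots, and a random variable $M$, the \emph{memory}. Initially every vertex is fresh, $W_0=W_1=\emptyset$, $L=\Gamma$, and $M=\Pi$.

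For a fresh vertex $u$, let $\St^a_u$ be the set of slots from $u$ to $W_a$, and let $\St_u=\St_u^0\cup\St_u^1$. A slot is \emph{open} if both of its endpoints are fresh. For an open slot $e=vv'$ with $v<v'$, let
\[
Y_e^a=\{e\}\cup\St_v^a\cup\St_{v'}^a,\qquad Y_e=Y_e^0\cup Y_e^1 .
\]
We regard $X_{Y_e}$ as a configuration $(\xi,x,y)$.

The process is driven by Poisson clocks, independent of each other and of $(\Gamma,X,\Pi)$. Each vertex has two anchor clocks of rate $1$, one per side, and a seed clock of rate $p$. Each pair of vertices has a clock of rate $1/\Delta$. Each ring of a pair clock is marked ``switch'' with probability $\gamma$, and ``helper on side $a$'' with probability $(1-\gamma)/2$ for each $a$. A ring is ignored unless its vertex is fresh or its pair is an open slot. Otherwise one of the following actions takes place, and the vertices involved stop being fresh.

\begin{enumerate}
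\item \textbf{Anchor $u$ on side $a$.} Remove $\St_u^a$ from $L$, and add $u$ to $W_a$.
\item \textbf{Seed $u$.} Remove all slots at $u$ from $L$. We call these \emph{seed slots}.
\item \textbf{Helper $e$ on side $a$.} Remove $Y_e^a$ from $L$.
\item \textbf{Switch $e$.} Let $P$ be the conditional distribution of $X_{Y_e}$ given the \emph{context} $(X_{L\setminus Y_e},M)$. Run $\mathrm{Hide}(P,X_{Y_e})$. Append the label, but not the index, to $M$. Remove $Y_e$ from $L$.
\end{enumerate}

All open slots and all sets $\St_u$ of fresh vertices remain live.

The \emph{schedule} consists of $\Gamma$ and the marked clocks. It determines which actions occur, and hence all the sets above. From now on, \emph{entropies are taken with the schedule fixed}, over $X$, $\Pi$, and the randomness of $\mathrm{Hide}$. The symbol $\E$ denotes expectation over the schedule. The quantities defined at time $t$ depend only on $\Gamma$ and the rings up to time $t$.

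At any time, for disjoint $T,T'\subseteq L$, define
\begin{align*}
\rho(T)&=|T|-\Ent(X_T\mid X_{L\setminus T},M),\\
\rho(T\mid T')&=|T|-\Ent(X_T\mid X_{L\setminus(T\cup T')},M),\\
\tau(T,T')&=I(X_T;X_{T'}\mid X_{L\setminus(T\cup T')},M).
\end{align*}
Thus $\rho(T\mid T')$ is the value that $\rho(T)$ takes if $T'$ is removed from $L$. The chain rule gives
\begin{equation}\label{eq:rho}
\rho(T\mid T')=\rho(T\cup T')-\rho(T')=\rho(T)-\tau(T,T').
\end{equation}
Also $0\le\rho(T)\le|T|$, the function $\rho$ is increasing, $\rho(T\mid T')$ is decreasing in $T'$, and $\tau$ is increasing in each argument.

For an open slot $e=vv'$, set
\begin{align*}
\varphi^a(e)&=\rho(\{e\}\mid Y_e^a\setminus\{e\}),\\
\psi(e)&=\tau(\St_v^0,\St_{v'})+\tau(\St_{v'}^0,\St_v),\\
\kappa(e)&=\tfrac12\, I(X_{\St_v};X_{\St_{v'}}\mid X_{L\setminus Y_e},M,X_e=0).
\end{align*}
Let $\err(e)$ and $\gain(e)$ be the averages of $\err(P)$ and $\gain(P)$ over the context. Comparing definitions,
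\begin{equation}\label{eq:err}
\err(e)=\varphi^0(e)+\varphi^1(e)+\psi(e)+\kappa(e).
\end{equation}
Finally, for a quantity $F$ defined on open slots, write
\[
\langle F\rangle=\int_0^1\E\sum_{e\text{ open at time }t}F(e)\,dt,\qquad\text{and let}\qquad \Phi=\langle\varphi^0+\varphi^1\rangle .
\]
We will show that $\langle\err\rangle$ is small compared with $\langle 1\rangle$.

\subsection{Bounding the Leak}

Consider a switch action on $e$ at time $s$, and let $L,M$ have their values just before it. Let $\mathcal A$ consist of the type, the position, and the path drawn by $\mathrm{Hide}$. For $T\subseteq\Gamma$, put $T'=(T\cap L)\setminus Y_e$ and define the \emph{leak}
\[
\lambda_s(T)=I(X_{T'};\mathcal A\mid X_{L\setminus T'},M).
\]
By the chain rule, adding a slot $g$ to $T$ increases the leak by
\begin{equation}\label{eq:leakinc}
I(X_g;\mathcal A\mid X_{L\setminus(T'\cup\{g\})},M)\in[0,1]
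\end{equation}
if $g\in L\setminus(Y_e\cup T)$, and by zero otherwise. The label is a function of $(X_{Y_e},\mathcal A)$. Hence the action raises $\rho(T')$ by at most $\lambda_s(T)$.

\begin{claim}\label{clm:leak}
$\lambda_s(T)\le\frac32\big(\tau(Y_e^0,T')+\tau(Y_e^1,T')\big)$.
\end{claim}

\begin{proof}
The type and position are independent of $(X,M)$, so fix them. Apply the chain rule to the three new configurations, in the order in which they are generated.

Suppose that one of them is obtained from its parent by an $a$-step. Given $(X_L,M)$ and the earlier configurations, its redrawn part has the conditional distribution of $X_{Y_e^a}$, given the context and the half kept from the parent. In Fact~\ref{fact:var}, let $Q$ be the same conditional distribution with $X_{T'}$ omitted from the context. Steps preserve $P$, so the parent and the context are jointly distributed as $X_{Y_e}$ and the context. The expected divergence is therefore exactly $\tau(Y_e^a,T')$.

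Averaged over the type, the path has $3/2$ steps of each kind.
\end{proof}

\begin{lemma}\label{lem:offset}
At a ring on an open slot, for any $T\subseteq\Gamma$ determined by the past, the expected change of $\rho(T\cap L)$ over the mark is at most zero. Moreover, if $T$ is independent of the clocks, then
\[
\E\sum_{\text{switch times }s}\lambda_s(T)\le 6\gamma\,\E|T|.
\]
\end{lemma}

\begin{proof}
Consider a ring on an open slot $e$, and put $\theta=\tau(Y_e^0,T')+\tau(Y_e^1,T')$. By \eqref{eq:rho} and monotonicity, a helper on side $a$ lowers $\rho(T\cap L)$ by at least $\tau(Y_e^a,T')$. By Claim~\ref{clm:leak}, a switch raises it by at most $\frac32\theta$. The expected change is thus at most
\[
\Big(\frac{3\gamma}{2}-\frac{1-\gamma}{2}\Big)\theta\le-\frac\theta4 .
\]
The expected leak at this ring is at most $\frac32\gamma\theta$, which is at most $6\gamma$ times the expected decrease. Anchor and seed actions cannot raise $\rho(T\cap L)$. This potential starts at most at $|T|$ and stays nonnegative, which proves the bound.
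\end{proof}

\subsection{Open Slots Can Be Flipped}

A label might reveal one particular slot. The next lemma shows that anchors arriving after the label dilute this effect.

\begin{lemma}\label{lem:flip}
$\Phi\le 4\sqrt{\sigma N\Delta}+26\gamma N\Delta\ln N$.
\end{lemma}

\begin{proof}
Fix $a$; we bound $\langle\varphi^a\rangle$ by half of the stated amount. Treat $\Pi$ as a leak at time $0$, by setting $\lambda_0(T)=I(X_T;\Pi\mid X_{\Gamma\setminus T})$. Then
\[
\E\lambda_0(\Gamma)=I(X;\Pi\mid\Gamma)\le\sigma .
\]

Order all pairs of vertices arbitrarily. For a vertex set $Z$, let $\Gamma[Z]$ be the set of slots inside $Z$. For $e\in\Gamma[Z]$, let $K(Z,e)$ be the set of slots in $\Gamma[Z]$ that precede $e$. If $s$ is $0$ or a switch time, define
\[
\inc_s(e,Z)=\lambda_s\big(K(Z,e)\cup\{e\}\big)-\lambda_s\big(K(Z,e)\big)\in[0,1].
\]
These increments telescope:
\begin{equation}\label{eq:tele}
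\sum_{e\in\Gamma[Z]}\inc_s(e,Z)=\lambda_s(\Gamma[Z]).
\end{equation}

\emph{Step 1: charging to earlier leaks.}
Let $e=vv'$ be open at time $t$. Put $Z=W_a(t)\cup\{v,v'\}$ and $K=K(Z,e)$. Keeping $K$ fixed, follow the quantity
\[
h=1-\Ent(X_e\mid X_{L\setminus(K\cup\{e\})},M)
\]
from time $0$ to time $t$. Initially $h=\inc_0(e,Z)$, since the bits of $X$ are independent and uniform. Removing slots from $L$ cannot raise $h$. A switch at time $s$ uses no slot of $\Gamma[Z]$, because its endpoints lie outside $Z$. Its label is a function of its slots' bits and $\mathcal A$, so by \eqref{eq:leakinc} it raises $h$ by at most $\inc_s(e,Z)$. At time $t$, every live slot of $K$ lies in $Y_e^a$, so $\varphi^a(e)\le h$. Therefore
\begin{equation}\label{eq:charge}
\varphi^a(e)\le\sum_{s\le t}\inc_s\big(e,W_a(t)\cup\{v,v'\}\big),
\end{equation}
where $s$ ranges over $0$ and the switch times.

\emph{Step 2: an open slot is comparable to a slot between new anchors.}
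Condition on $\Gamma$ and on the rings up to time $s$. This fixes $\lambda_s$. Let $u=t-s>0$, and fix a slot $e=vv'$.

If $e$ is open at time $t$, then the side-$a$ anchor clocks of $v$ and $v'$ are silent in $(s,t]$. Silence has probability $e^{-2u}$. Keep all other rings, and suppose instead that both clocks ring in $(s,t]$, which has probability $(1-e^{-u})^2$. No action up to time $t$ involved $v$ or $v'$ before this change. So the same actions occur at all other vertices, and $W_a(t)$ gains exactly $v$ and $v'$. The ratio of the two probabilities is $(e^u-1)^{-2}\le u^{-2}$. Hence
\[
\E\Big[\mathbf 1\{e\text{ open at }t\}\,\inc_s\big(e,W_a(t)\cup\{v,v'\}\big)\Big]\le u^{-2}\,\E\Big[\mathbf 1\{e\in\Gamma[W_a(t)]\}\,\inc_s\big(e,W_a(t)\big)\Big].
\]
Summing over $e$ and using \eqref{eq:tele}, the term $s$ in \eqref{eq:charge} contributes, at time $t$, a total of at most
\[
u^{-2}\,\E\lambda_s(\Gamma[W_a(t)]).
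\]

\emph{Step 3: summing.}
We have $\E|\Gamma|\le N\Delta/2$. So the term $s=0$ contributes to $\langle\varphi^a\rangle$ at most
\[
\int_0^1\min\{N\Delta,\sigma/t^2\}\,dt\le2\sqrt{\sigma N\Delta}.
\]

Now let $s$ be a switch time. Slots inside $W_a(s)$ are no longer live at time $s$. Every other slot of $\Gamma[W_a(t)]$ touches a vertex whose side-$a$ clock rings in $(s,t]$. These vertices form a random set of density $1-e^{-u}$, independent of $\Gamma$ and the past. Let $T_u$ be the set of slots touching a random vertex set of this density, drawn independently of the whole schedule. Then
\[
\E\lambda_s(\Gamma[W_a(t)])\le\E\lambda_s(T_u)\qquad\text{and}\qquad \E|T_u|\le uN\Delta .
\]
Put $u_0=\gamma/N$. By Lemma~\ref{lem:offset}, the delays $u\ge u_0$ contribute, over all switch times, at most
\[
\int_{u_0}^1u^{-2}\cdot6\gamma uN\Delta\,du=6\gamma N\Delta\ln(N/\gamma)\le12\gamma N\Delta\ln N .
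\]
For $u<u_0$ we use $\inc_s\le1$. There are at most $N/2$ switches, so these delays contribute at most $u_0(N/2)\,\E|\Gamma|\le\gamma N\Delta/4$. Adding the three contributions proves the lemma.
\end{proof}

\subsection{The Two Endpoints Are Nearly Independent}

\begin{lemma}\label{lem:ties}
$\langle\psi\rangle\le2\Phi$ and $\langle\kappa\rangle\le\Phi$.
\end{lemma}

\begin{proof}
For a vertex $w$, consider the potential that equals $\rho(\St_w)$ while $w$ is fresh, and $0$ afterwards. It starts at $0$ and is always nonnegative. An action involving $w$ cannot raise it. While $w$ is fresh, the other actions change it as follows.
\begin{itemize}
\item Anchoring $u$ on side $a$ removes $\St_u^a$ from $L$, and adds $uw$ to $\St_w$ if $uw$ is a slot. By \eqref{eq:rho}, the change is
\[
-\tau(\St_u^a,\St_w)+\mathbf 1\{uw\in\Gamma\}\,\rho(\{uw\}\mid\St_u^a\cup\St_w).
\]
When $uw\in\Gamma$, the last term is at most $\varphi^a(uw)$.
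\item Making $u$ a seed changes it by at most $-\tau(\St_u,\St_w)$.
\item A ring on an open slot changes it by at most $0$ in expectation, by Lemma~\ref{lem:offset}.
\end{itemize}
Multiply these bounds by the rates, sum over $w$, and integrate over time. The expected total change is nonnegative, and each open slot occurs as $uw$ in two ways. We obtain
\begin{equation}\label{eq:ties}
\int_0^1\E\sum_{(u,w)}\Big(\tau(\St_u^0,\St_w)+p\,\tau(\St_u,\St_w)\Big)dt\le2\Phi,
\end{equation}
where the sum is over ordered pairs of distinct fresh vertices. Keeping only the first term, and only pairs that are slots, gives $\langle\psi\rangle\le2\Phi$.

To bound $\kappa$, fix a pair $e=vv'$, the clocks, and the status of all other pairs. Compare the schedule $\omega^+$ in which $e$ is a slot with the schedule $\omega^-$ in which it is not. Suppose that $e$ is open at time $t$ in $\omega^+$. Then both schedules perform the same actions up to time $t$.

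We claim that $(X_{\Gamma\setminus\{e\}},M)$ has the same distribution in $\omega^+$, conditioned on $X_e=0$, as in $\omega^-$. This holds initially, because $\Pi$ depends only on $G$. It is preserved by every switch up to time $t$, because $X_e$ is part of that switch's context.

Consequently $\kappa(e)$ in $\omega^+$ equals $\frac12\tau(\St_v,\St_{v'})$ in $\omega^-$, where $v$ and $v'$ are also fresh. The odds of $\omega^+$ against $\omega^-$ are $p/(1-p)\le2p$. So $\langle\kappa\rangle$ is at most $p$ times the integrated expected sum of $\tau(\St_v,\St_{v'})$ over unordered fresh pairs. By \eqref{eq:ties}, this is at most $\Phi$.
\end{proof}

\subsection{Producing the Clash}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
A slot $vv'$ stays open if no clock rings at $v$, at $v'$, or at a slot touching them. The total rate of these clocks has expectation at most $4+2p+(1+2\Delta)/\Delta\le8$. By Jensen's inequality,
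\[
\langle1\rangle\ge e^{-8}\tbinom N2p\ge c_2N\Delta,\qquad\text{where }c_2=e^{-8}/4.
\]
Set
\[
\varepsilon=\frac{c_2}{2(160C_0)^2},\qquad\gamma=\frac{\varepsilon}{26\ln N},\qquad c_1=(\varepsilon/4)^2 .
\]
For large $C_1$ we have $\gamma\in[1/N,1/8]$.

Suppose that $\sigma<c_1N\Delta$. Lemma~\ref{lem:flip} gives $\Phi\le2\varepsilon N\Delta\le\langle1\rangle/(160C_0)^2$. By \eqref{eq:err} and Lemma~\ref{lem:ties}, $\langle\err\rangle\le4\Phi$. Lemma~\ref{lem:gain} and the Cauchy--Schwarz inequality then give
\[
\langle\gain\rangle\ge\frac{\langle1\rangle}{40}-C_0\sqrt{4\Phi\langle1\rangle}\ge\frac{\langle1\rangle}{80}.
\]
Each open slot becomes a switch at rate $\gamma/\Delta$. So the expected total gain of the switch actions is at least $\gamma c_2N/80$, which exceeds $\Delta^2$ for large $C_1$. The expected number of seed slots is at most $pN\cdot\Delta=\Delta^2$. Fix a schedule in which the total gain exceeds the number of seed slots.

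Let $b=(b_1,\dots,b_m)$ be the indices of the switch actions, in order of time. Let $V_i$ be the value of $(X_L,M)$ just after the $i$th of them. Thus $V_i$ consists of the context and the label of that action. Let $V$ be the final value of $(X_L,M)$. Both $V$ and $b_{i+1},\dots,b_m$ are generated from $V_i$ and independent randomness. Hence
\[
\Ent(b\mid V)=\sum_i\Ent(b_i\mid b_{i+1},\dots,b_m,V)\ge\sum_i\Ent(b_i\mid V_i).
\]
Let $m^*$ be the number of successful switches; it is a function of $V$. The last sum equals the total gain plus $\log3$ times the mean of $m^*$.

Now also reveal the bits of the seed slots. This lowers the entropy by at most their number, which is less than the total gain. So there is a value of $V$ and the seed bits under which $b$ takes more than $3^{m^*}$ values. Only the coordinates of successful switches vary. Apply Lemma~\ref{lem:rank} to these coordinates to obtain $b$ and $b'$. Choose inputs $X$ and $X'$ that realize them together with the fixed values. Their graphs $G$ and $G'$ can produce the same value of $\Pi$, since $\Pi$ is part of $V$.

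Put anchors and helpers on their assigned sides. For each successful switch with $b_i\ne b_i'$, place its endpoints according to the table in Section~\ref{sec:switch}. Put all other vertices on side $0$. There are three kinds of slots.
\begin{enumerate}
\item Slots that are still live, seed slots, and slots of failed switches have equal bits in $X$ and $X'$.
\item Slots removed by anchor or helper actions lie inside a side.
\item On the slots of a successful switch, $G$ and $G'$ agree across the cut, except that a strict move adds the edge $vv'$.
\end{enumerate}
At least one move is strict, and the switches are vertex-disjoint. So $G$ and $G'$ clash, contradicting the assumption that $\Pi$ is separating.
\end{proof}

\section{Lower Bounds for Oracles}

All three lower bounds follow from one statement.

\begin{theorem}\label{thm:master}
There are constants $\Delta_0,C$ such that the following holds. Let $\Delta\ge\Delta_0$ be an integer, $N=\lceil C\Delta^2\ln\Delta\rceil$, $n\ge3N$, and $\delta\le N^{-2}(2\Delta+2)^{-N}$. Every $N\Delta$-fault-tolerant connectivity oracle with error $\delta$, for $n$-vertex graphs of maximum degree $\Delta+2$, uses $\Omega(n\Delta)$ bits.
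\end{theorem}

\begin{proof}
Take $C=3C_1$. For large $\Delta$ we have $\ln N\le3\ln\Delta$, so Theorem~\ref{thm:core} applies. Draw $q=\lfloor n/(3N)\rfloor$ independent graphs $G_1,\dots,G_q$ as in that theorem, on disjoint blocks of $N$ vertices. Call a block \emph{heavy} if it has a vertex of degree above $\Delta$. By a Chernoff bound, this has probability at most $Ne^{-\Delta/6}\le N^{-2}$.

Build an $n$-vertex graph as follows. Include the edges of every block that is not heavy. Give each block vertex $u$ two new neighbors $u^0$ and $u^1$. Join all vertices $u^0$, together with any leftover vertices, in one path. For each block, join its vertices $u^1$ in a separate path. The maximum degree is at most $\Delta+2$. Let $\mathcal D$ be the oracle's $s$-bit encoding of this graph under the random string $R$. As there are finitely many inputs and queries, we may take $R$ to be finite-valued.

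Suppose that block $i$ is not heavy. For a subset $S$ of the block and a matching $K\subseteq\partial_{G_i}(S)$, possibly empty, define the \emph{test query}
\[
F=\big(\partial_{G_i}(S)\setminus K\big)\cup\{uu^0:u\in S\}\cup\{uu^1:u\text{ in block }i,\ u\notin S\}.
\]
It has at most $N\Delta/2+N\le N\Delta$ edges, and it disconnects the graph exactly when $K=\emptyset$. There are at most $2^N(\Delta+1)^N$ test queries for the block.

Call block $i$ \emph{bad} if it is heavy or one of its test queries is answered wrongly. This has probability at most $2N^{-2}$. Let $\Pi_i=(R,\mathcal D)$ if the block is not bad, and $\Pi_i=(R,\mathcal D,G_i)$ if it is.

We claim that $\Pi_i$ is separating. A value of the second kind determines $G_i$. If two clashing graphs produced the same value of the first kind, then a single set $F$ would be a test query for both, with $K$ empty for one and nonempty for the other. The oracle would give the same answer to both, and one answer would be wrong.

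Theorem~\ref{thm:core} now gives
\[
c_1N\Delta\le I(G_i;\Pi_i)\le I(G_i;R,\mathcal D)+1+2N^{-2}\tbinom N2\le I(G_i;R,\mathcal D)+2 .
\]
The blocks are independent of each other and of $R$, so $\sum_iI(G_i;R,\mathcal D)\le s$. Therefore $s\ge q(c_1N\Delta-2)=\Omega(n\Delta)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:f} and~\ref{thm:sparse}]
For Theorem~\ref{thm:f}, apply Theorem~\ref{thm:master} with the largest $\Delta$ for which $N\Delta\le f$ and $3N\le n$. For Theorem~\ref{thm:sparse}, take $\Delta=D-2$.
\end{proof}

\section{A Linear Sketch in $\tO(n\sqrt{\log(1/\delta)})$ Space}

It remains to prove the upper bound in Theorem~\ref{thm:delta}.

\begin{theorem}\label{thm:sketch}
For every $k\ge1$, there is a randomized linear sketch with $\tO(\sqrt k)$ bits per vertex that determines the connected components of any fixed $n$-vertex graph with probability at least $1-2^{-k}$.
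\end{theorem}

The sketch has two independent parts. The first tests whether a given cut is empty. The second produces a short list of sets that contains every component. Put $t=\lceil C\sqrt{k+\log n}\rceil$ for a large constant $C$. If $t>n/4$, we store the adjacency matrix instead.

\subsection{Testing a Cut}

We use lossless expanders (see, e.g., \cite{BGIKS08}). There are sets $J(v)\subseteq[r]$ of a common size $\ell\ge1$, with $r=O(t\log n)$, such that $J(U)=\bigcup_{v\in U}J(v)$ has size at least $\frac34\ell|U|$ whenever $|U|\le2t$. Let $b_v$ be the indicator vector of $J(v)$.

Each vertex $u$ stores the integer vector $s_u=\sum_{v:\,uv\in E}b_v$. Edges inside $S$ cancel in the identity
\[
\sum_{u\in S}\big(b_us_u^\top-s_ub_u^\top\big)=B-B^\top,\qquad\text{where }B=\sum_{uv\in\partial(S),\,u\in S}b_ub_v^\top .
\]
The following lemma and its proof are due to Parter and Tzalik \cite{PT26}, who state it for two graphs with equal sketches.

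\begin{lemma}\label{lem:amp}
If $0<|\partial(S)|\le\frac34t^2$, then $B\ne B^\top$.
\end{lemma}

\begin{proof}
Suppose that $B=B^\top$ and $\partial(S)\ne\emptyset$. For $i\in[r]$, let $V_i$ be the set of vertices outside $S$ that are adjacent to some $u\in S$ with $i\in J(u)$. Define $U_i\subseteq S$ symmetrically. Row $i$ and column $i$ of $B$ have supports $J(V_i)$ and $J(U_i)$, so these two sets are equal.

If $V_i\ne\emptyset$, then both $U_i$ and $V_i$ have more than $t$ vertices. Otherwise the smaller one, together with equally many vertices of the other, would violate expansion. So the set $U$ of endpoints of cut edges in $S$ has more than $t$ vertices, and $|J(U)|\ge\frac34\ell t$. Counting pairs $(uv,i)$ with $uv\in\partial(S)$, $u\in S$, and $i\in J(u)$ gives
\[
\ell\,|\partial(S)|\ge\sum_{i\in J(U)}|V_i|>\tfrac34\ell t^2. \qedhere
\]
\end{proof}

Store these vectors for random subsamples of the edges at each rate $2^{-i}$, for $0\le i\le\lceil2\log n\rceil$. A set $S$ \emph{passes} if $B=B^\top$ at every rate.

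\begin{claim}\label{clm:test}
A set with an empty cut always passes. Any other fixed set passes with probability at most $2e^{-t^2/48}$.
\end{claim}

\begin{proof}
The first statement is immediate. If $0<|\partial(S)|\le\frac34t^2$, Lemma~\ref{lem:amp} applies at rate $1$. If the cut is larger, then at some rate the expected number of sampled cut edges lies in $(t^2/4,t^2/2]$. By Chernoff bounds, that number lies in $[1,\frac34t^2]$ except with the stated probability, and Lemma~\ref{lem:amp} applies again.
\end{proof}

\subsection{Listing the Components}

The second part is the sketch of \cite{AGM12}, with independent randomness for each pair of vertices. We use $\lceil\log n\rceil$ independent rounds. In a round, for each of $O(\log n)$ repetitions and each rate $2^{-i}$, we sample the pairs at that rate and give each pair a random $O(\log n)$-bit fingerprint. Each vertex stores the XOR of the nonzero binary names, and the XOR of the fingerprints, of its sampled edges.

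The decoder starts with singleton clusters. In each round it sums the sketches over each cluster. It reports the first resulting name that is a pair leaving the cluster and has a matching fingerprint. It then merges clusters along the reported pairs.

A cluster with an empty cut reports nothing. Any other cluster \emph{errs} if it reports nothing or reports a non-edge. In each repetition, with constant probability some rate isolates one cut edge, and a non-edge matches only by a fingerprint collision. With suitable constants, a cluster thus errs with probability at most $n^{-8}$.

\begin{claim}\label{clm:list}
Let $j=\lceil(k+1)/\log n\rceil$. From this sketch one can compute a list of at most $n^{5j}$ nonempty sets that, with probability at least $1-2^{-k-1}$, contains every component.
\end{claim}

\begin{proof}
Given the earlier rounds, whether a cluster errs depends only on the randomness of the pairs leaving it. Each pair leaves at most two clusters. Finner's inequality \cite{Fin92} says that if each of a family of independent variables affects at most two events, then the events all occur with probability at most the product of the square roots of their probabilities. So any $j'$ given clusters in a round all err with probability at most $n^{-4j'}$.

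Identify a cluster by its round and its smallest vertex. There are at most $n^2$ such identifiers. The probability of $j$ or more errors in total is therefore at most $n^{2j}n^{-4j}\le2^{-k-1}$. Suppose that there are fewer than $j$ errors.

Let $q$ be the number of clusters with a nonempty cut. A cluster that does not err merges with another such cluster. So a round with $j'$ errors reduces $q$ to at most $(q+j')/2$, and at the end $q\le j$.

Discarding the fewer than $j$ reported non-edges splits the final clusters into pieces, each of which is connected in the graph. A cluster with an empty cut and no reported non-edge is a component. There are at most $2j$ other clusters, and they split into at most $3j$ pieces. Hence every component is a union of at most $3j$ pieces. We list all such nonempty unions, for every choice of fewer than $j$ discarded pairs. This gives at most $n^{2j}\cdot n^{3j}$ sets.
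\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sketch}]
Output the minimal listed sets that pass. The test is independent of the list. By Claim~\ref{clm:test}, some listed set with a nonempty cut passes with probability at most $2n^{5j}e^{-t^2/48}\le2^{-k-1}$, for large $C$. If this does not happen and the list contains every component, the output is correct. Each vertex stores $O(t\log^3n+\log^4n)$ bits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:delta}]
Let $k=\log(1/\delta)\le n$. The sketch of Theorem~\ref{thm:sketch} is linear, so it supports both failure queries and streams. Its randomness need not be free. As in \cite{New91}, a Chernoff bound and a union bound over all graphs give $O(n^2/\delta)$ random strings on which the error at most doubles. Storing the index of one of them takes $O(k+\log n)$ bits.

For the lower bound, apply Theorem~\ref{thm:master} with the largest $\Delta$ for which
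\[
N\log(2\Delta+2)+2\log N\le k .
\]
Then $3N\le n$ and $\Delta=\Omega(\sqrt k/\log k)$, so the space is $\Omega(n\sqrt k/\log k)$. The memory of a streaming algorithm after the insertion of $G$ is an oracle for $G$, so the same bound holds for streams.
\end{proof}

\end{document}
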